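\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\K}{\Bbbk}
\newcommand{\TT}{\mathscr T}
\newcommand{\LL}{\mathscr L}
\newcommand{\OO}{\mathscr O}
\newcommand{\Al}{\mathscr A}
\newcommand{\g}{\mathfrak g}
\newcommand{\nn}{\mathfrak n}
\newcommand{\rr}{\mathfrak r}

\begin{document}
\title{Dimension Subgroups and the Upper Central Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Let $\gamma_n(G)$ and $\delta_n(G)$ be the lower central and integral
  dimension subgroups of a group $G$. We prove that
  $\delta_n(G)/\gamma_n(G)$ lies in the $\lfloor n/4\rfloor$th term of
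  the upper central series of $G/\gamma_n(G)$, and in the
  $\lfloor(p-1)n/p^2\rfloor$th term if $G$ is a $p$-group. Both bounds
  are attained, for every $n$ and every $p$. We also prove that
  $[\delta_n(G),G,\dots,G]=\gamma_{n+k}(G)$, with $k$ copies of $G$,
  holds in all groups if and only if $n\le2k+3$. The same method gives
  $\delta_5(G)\le\gamma_4(G)$ for every group, which settles
  Problem~20.84 of the Kourovka Notebook.
\end{abstract}
\maketitle

\section{Introduction}
The powers of the augmentation ideal $\varpi(G)$ of an integral group
ring $\Z[G]$ cut out the \emph{dimension subgroups}
$\delta_n(G)=G\cap(1+\varpi(G)^n)$. These contain the terms
$\gamma_n(G)$ of the lower central series, and the dimension subgroup
problem asks for the structure of the \emph{dimension quotients}
$\delta_n(G)/\gamma_n(G)$. They vanish for $n\le3$, but
Rips~\cite{Rips} showed that they need not vanish for $n=4$.
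Sjogren~\cite{Sjogren} bounded their exponent in terms of $n$, and
showed that they vanish for $p$-groups when $n\le p+1$. They are abelian
by a theorem of Gupta and Kuz'min~\cite{GK}. Conversely, Bartholdi and
Mikhailov~\cite{BM} embedded every abelian group of bounded exponent in
one of them.

A dimension quotient is also a $G$-module, and much less is known about
the action of $G$. For Lie rings, whose dimension series was studied by
Bartholdi and Passi~\cite{BP}, the answer is simple: one always has
$[\delta_n(L),L]=\gamma_{n+1}(L)$, see Ionin, Mikhailov and
Petrov~\cite[Theorem~B]{IMP}. For groups, the positive results that we
know of concern small $n$. One has $[\delta_4(G),G]=\gamma_5(G)$
by~\cite{GK}, and $[\delta_5(G),G,G]=\gamma_7(G)$,
see~\cite[Chapter~2]{MP}. Gupta and Kuz'min raised the question of
centrality~\cite[Problem~12.22]{Kourovka}, and showed in 1995 that
$[\delta_n(G),G]$ can be larger than $\gamma_{n+1}(G)$;
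see~\cite[\S1.2]{IMP}. To our recollection, their examples also show
that no fixed term of the upper central series contains the dimension
quotient for all $n$. We therefore claim no novelty for the failure of
centrality as such.

In this paper we determine exactly how far from central a dimension
quotient can be, in every degree and at every prime.

\subsection{Main results}
Write $\zeta_k$ for the $k$th term of the upper central series. We prove
in Theorem~\ref{thm:height} that, for every group $G$ and every $n$,
\[\delta_n(G)/\gamma_n(G)\le\zeta_{\lfloor n/4\rfloor}\big(G/\gamma_n(G)\big),\]
and that for $p$-groups the index $\lfloor n/4\rfloor$ may be replaced by
\[\left\lfloor\frac{(p-1)n}{p^2}\right\rfloor.\]
For no $n$ and no $p$ can these indices be lowered. In particular, the
$n$th dimension quotient is central in all groups precisely when
$n\le7$. The cases in which the index is $0$ are the equality
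$\delta_n=\gamma_n$ for $n\le3$ and Sjogren's theorem on $p$-groups.

We prove in Theorem~\ref{thm:equality} that the equality
$[\delta_n(G),{}_kG]=\gamma_{n+k}(G)$ holds in all groups if and only if
$n\le2k+3$, and in all $p$-groups if and only if $n\le p(k+1)+1$. Thus
the Lie ring identity quoted above is valid in groups exactly for
$n\le5$.

Both results come from one formula. By Theorem~\ref{thm:depth}, if
$n\le p^2(k+1)+p$, then the largest $d$ such that
$[\delta_n(G),{}_kG]\le\gamma_d(G)$ in all $p$-groups is
\[d=\min\big\{n+k,\ \lceil n/p\rceil+p(k+1)-1\big\}.\]
The case $n=5$, $k=0$ gives $\delta_5(G)\le\gamma_4(G)$ for every group
(Corollary~\ref{cor:delta5}). This inclusion is proved for Lie rings
in~\cite[Corollary~D]{IMP}, where the group
case~\cite[Problem~20.84]{Kourovka} is recorded as open.

Finally, if $n$ is allowed to vary, then every action of a finite
$p$-group on a finite abelian $p$-group occurs inside a dimension
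quotient (Theorem~\ref{thm:universal}). This last result uses~\cite{BM}.
The others rely only on classical facts about free groups, free Lie
rings and nilpotent groups.

\subsection{Outline of the proofs}
For the inclusions (\S\ref{sec:upper}), we treat
$x\mapsto[x,y_1,\dots,y_k]$ as a polynomial map from $G$ to
$\gamma_{k+1}(G)$, and lift its values to the free group on the elements
of $\gamma_{k+1}(G)$. There we remove leading terms of the Magnus
expansion one at a time. Among the degrees below $2p$, weight is lost
only in degree $p$.

The examples (\S\S\ref{sec:embedding}--\ref{sec:examples}) show that this
loss really occurs. Like the counterexamples of Cartier~\cite{Cartier}
and Cohn~\cite{Cohn} to the Birkhoff--Witt theorem, they start from
Jacobson's formula for a $p$th power. The idea of trading divisibility
for commutator weight, at widely separated scales, comes
from~\cite{Rips} and~\cite{BM}. We use it to move $p$th powers from
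several abelian ideals of a Lie ring into the $p$th power of a single
abelian ideal.

\section{Notation}
Throughout, $p$ is a prime and $\Z_{(p)}$ is the localization of $\Z$ at
$p$. We set $[x,y]=x^{-1}y^{-1}xy$ in groups. Commutators and Lie
brackets are left-normed, and tensor products are over $\Z$. We also use
the following symbols.
\begin{description}
\item[{$[H,{}_kG]$}] the subgroup $[H,G,\dots,G]$ with $k$ copies of
  $G$; it is $H$ if $k=0$.
\item[$K_\bullet$] an \emph{N-series} of a group $K$, that is, a chain
  $K=K_1\ge K_2\ge\cdots$ with $[K_i,K_j]\le K_{i+j}$.
\item[$\varpi_n(K_\bullet)$] the additive span in $\Z[K]$ of the
  products $(g_1-1)\cdots(g_r-1)$ with $g_l\in K_{i_l}$ and
  $i_1+\dots+i_r\ge n$. It is a two-sided ideal containing
  $\varpi(K)^n$.
\item[$\TT^j(M)$] the $j$th tensor power of a free abelian group $M$.
\item[$\LL^j(M)$] the degree-$j$ part of the free Lie ring on $M$. It is
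  a direct summand of $\TT^j(M)$.
\end{description}
We refer to~\cite[Chapter~5]{MKS} and~\cite[Chapter~V]{Jacobson} for
free groups and free Lie rings, and to~\cite[Chapters~9--10]{Khukhro}
for the Mal'cev correspondence. The following reduction is standard.

\begin{lemma}\label{lem:reduction}
  If $[\delta_n(G),{}_kG]\not\le\gamma_d(G)$, then $G$ has a section $H$
  of prime power order with $\gamma_d(H)=1$ and
  $[\delta_n(H),{}_kH]\ne1$.
\end{lemma}
\begin{proof}
  The image of $\delta_n(G)$ is not contained in
  $\zeta_k(G/\gamma_d(G))$. Hence there are $z\in\delta_n(G)$ and
  $y_i\in G$ with $u=[z,y_1,\dots,y_k]\notin\gamma_d(G)$. Choose a
  finitely generated subgroup $G_0$ containing the $y_i$ such that
  $z\in\delta_n(G_0)$. The group $G_0/\gamma_d(G_0)$ is residually
  finite, and its finite quotients are direct products of their Sylow
  subgroups. So $u$ survives in a quotient $H$ of prime power order.
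\end{proof}

\section{Commutators of dimension subgroups}\label{sec:upper}
This section is devoted to the proof of the following
\begin{theorem}\label{thm:upper}
  Let $G$ be a $p$-group, and let $n\ge1$ and $k\ge0$. Then
  $[\delta_n(G),{}_kG]\le\gamma_d(G)$, where
  \[d=\min\big\{n+k,\ \lceil n/p\rceil+p(k+1)-1,\ 2p(k+1)\big\}.\]
\end{theorem}

\subsection{Commutators as polynomial maps}
We first pass from $G$ to $\gamma_{k+1}(G)$. The proof uses the cube
groups of Host and Kra~\cite{HK}.

\begin{lemma}\label{lem:cubes}
  Let $G$ be a group, and give $K=\gamma_{k+1}(G)$ the N-series
  $K_i=\gamma_{k+i}(G)$. If $z\in\delta_n(G)$ and $y_1,\dots,y_k\in G$,
  then $[z,y_1,\dots,y_k]-1\in\varpi_n(K_\bullet)$.
\end{lemma}
\begin{proof}
  Extend $f(x)=[x,y_1,\dots,y_k]$ additively to
  $f\colon\Z[G]\to\Z[K]$. Since $f(1)=1$, it suffices to show
  $f(\varpi(G)^n)\subseteq\varpi_n(K_\bullet)$. The ideal $\varpi(G)^n$
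  is additively spanned by the products
  \[(x_1-1)\cdots(x_n-1)=\sum_{S\subseteq\{1,\dots,n\}}(-1)^{n-|S|}x_S,\]
  where $x_S$ is the product of the $x_i$ with $i\in S$, in increasing
  order of $i$.

  Consider the group of all functions from subsets of $\{1,\dots,n\}$ to
  $G$, and identify $G$ with the constant functions. For $g\in G$ and a
  non-empty subset $U$, let $g^{(U)}$ take the value $g$ at $S$ if
  $U\subseteq S$, and $1$ otherwise. For $a\ge0$, let $\Gamma_a$ be
  generated by all $g^{(U)}$ with $g\in\gamma_{a+|U|}(G)$. We have
  \[[g^{(U)},h^{(V)}]=[g,h]^{(U\cup V)},\qquad[g^{(U)},y]=[g,y]^{(U)}.\]
  By the first identity, each $\Gamma_a$ is normal in $\Gamma_0$. By the
  second, it follows that $[\Gamma_a,y]\le\Gamma_{a+1}$ for every
  $y\in G$.

  The function $S\mapsto x_S$ is $x_1^{(\{1\})}\cdots x_n^{(\{n\})}$,
  which lies in $\Gamma_0$. So $S\mapsto f(x_S)$ lies in $\Gamma_k$, and
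  can be written as $g_1^{(U_1)}\cdots g_r^{(U_r)}$ with
  $g_l\in K_{|U_l|}$. Substituting $g_l=1+(g_l-1)$ and expanding gives
  \[\sum_S(-1)^{n-|S|}f(x_S)=\sum_J\prod_{l\in J}(g_l-1),\]
  where $J$ ranges over the subsets of $\{1,\dots,r\}$ with
  $\bigcup_{l\in J}U_l=\{1,\dots,n\}$. For such $J$ we have
  $\sum_{l\in J}|U_l|\ge n$, so every term lies in
  $\varpi_n(K_\bullet)$.
\end{proof}

\subsection{Filtered Lie powers}
Let $M$ be a free abelian group of finite rank, and let
$M=M_1\ge M_2\ge\cdots$ be subgroups whose indices are powers of $p$.
Abbreviate $\TT^j(M)$ and $\LL^j(M)$ to $\TT^j$ and $\LL^j$. Let
$\TT^j_n$ and $\LL^j_n$ be spanned respectively by the elements
\[a_1\otimes\dots\otimes a_j\quad\text{and}\quad[a_1,\dots,a_j],
  \qquad\text{with }a_l\in M_{i_l}\text{ and }i_1+\dots+i_j\ge n.\]

\begin{lemma}\label{lem:linear}
  For every $n\ge1$ we have
  \begin{enumerate}
  \item[(i)] $\LL^j\cap\TT^j_n=\LL^j_n$ if $p\nmid j$;
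  \item[(ii)] $\LL^p\cap\TT^p_n\subseteq\LL^p_{\lceil n/p\rceil+p-1}$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (i) The map $a_1\otimes\dots\otimes a_j\mapsto[a_1,\dots,a_j]$ sends
  $\TT^j_n$ to $\LL^j_n$. On $\LL^j$ it is multiplication by $j$, by the
  Dynkin--Specht--Wever theorem. So $j$ annihilates
  $(\LL^j\cap\TT^j_n)/\LL^j_n$. This group is also annihilated by the
  index of $M_n$, a power of $p$.

  (ii) Set $\lambda=\lceil n/p\rceil$. Choose a basis $(e_s)$ of $M$ and
  powers $d_s$ of $p$ such that $(d_se_s)$ is a basis of $M_\lambda$.
  Decompose $\TT^p=\bigoplus\TT^\beta$ and $\LL^p=\bigoplus\LL^\beta$
  according to the multidegree $\beta$ in the $e_s$. Let $d_\beta$ be
  the least $d_s$ such that $e_s$ occurs in $\beta$.

  Each of the tensors spanning $\TT^p_n$ has a factor in $M_\lambda$, so
  $\TT^p_n\subseteq\bigoplus d_\beta\TT^\beta$. Since
  $\TT^\beta/\LL^\beta$ is torsion-free, we get
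  $\LL^p\cap\TT^p_n\subseteq\bigoplus d_\beta\LL^\beta$. Finally,
  $d_\beta\LL^\beta$ is spanned by brackets with one entry
  $d_se_s\in M_\lambda$ and $p-1$ entries in $M_1$.
\end{proof}

\subsection{Dimension subgroups of an N-series}
\begin{prop}\label{prop:nseries}
  Let $K_\bullet$ be an N-series of a finite $p$-group $K$, and set
  $m=\min\{n,\lceil n/p\rceil+p-1\}$. Then
  \[K\cap\big(1+\varpi_n(K_\bullet)\big)\le K_n\,\gamma_{2p}(K)
    \prod_{\substack{j\ge p\\ i_1+\dots+i_j\ge m}}[K_{i_1},\dots,K_{i_j}].\]
\end{prop}
\begin{proof}
  Set $M_i=\varpi_i(K_\bullet)$. Then $M=M_1=\varpi(K)$ is free abelian
  on the elements $g-1$ with $g\ne1$. Each
  $\varpi(K)^i/\varpi(K)^{i+1}$ is a quotient of a tensor power of
  $K/\gamma_2(K)$, so the index of $M_i$ is a power of $p$.

  Consider the completed tensor algebra
  $\widehat\TT=\prod_{j\ge0}\TT^j$. To keep its product apart from that
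  of $\Z[K]$, we write $\langle a\rangle$ for $a\in M$ viewed in
  $\TT^1$. The ideals $F_i=\prod_{j\ge1}\TT^j_i$ satisfy
  $F_iF_l\subseteq F_{i+l}$, so the groups $1+F_i$ form an N-series.

  Let $Y$ be the free group on symbols $y_g$ for $1\ne g\in K$, and set
  $y_1=1$. Define homomorphisms
  \[\pi\colon Y\to K,\quad y_g\mapsto g,\qquad\qquad
    \mu\colon Y\to1+F_1,\quad y_g\mapsto1+\langle g-1\rangle.\]
  Thus $\mu$ is the Magnus expansion. By the theorem of Magnus and Witt,
  taking the degree-$j$ component of $\mu$ gives isomorphisms
  $\gamma_j(Y)/\gamma_{j+1}(Y)\to\LL^j$, under which commutators become
  brackets. We write $\overline w\in M$ for the degree-$1$ component of
  $\mu(w)$. The subgroups
  \[Y_i=\pi^{-1}(K_i)\cap\mu^{-1}(1+F_i)\]
  form an N-series of $Y$.

  We claim that $w\mapsto\overline w$ maps $Y_i$ onto $M_i$. For
  $h\in K$, define an endomorphism of $Y$ and a continuous ring
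  endomorphism of $\widehat\TT$, both written $\sigma_h$, by
  \[\sigma_h(y_g)=y_h^{-1}y_{gh},\qquad
    \sigma_h\langle a\rangle=(1+\langle h-1\rangle)^{-1}\langle ah\rangle.\]
  Checking on generators, we find $\pi(\sigma_hw)=h^{-1}\pi(w)h$ and
  $\mu\sigma_h=\sigma_h\mu$. If $h\in K_l$ and $a\in M_i$, then
  \[\sigma_h\langle a\rangle-\langle a\rangle
    =\big((1+\langle h-1\rangle)^{-1}-1\big)\langle ah\rangle
     +\langle a(h-1)\rangle\in F_{i+l}.\]
  Hence $\sigma_h$ induces the identity on $F_i/F_{i+l}$ for all $i$. It
  follows that, for $w\in Y_i$, the element $w^{-1}\sigma_h(w)$ lies in
  $Y_{i+l}$. Its image in $M$ is $\overline w(h-1)$. Since $y_g\in Y_i$
  for $g\in K_i$, induction on the number of factors shows that each of
  the products spanning $M_i$ is the image of an element of $Y_i$. This
  proves the claim.

  Now let $z\in K$ satisfy $z-1\in M_n$. Set $n_j=n$ for $j\le p$ and
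  $n_j=m$ for $j>p$. We construct elements
  \[w_j\in\gamma_j(Y)\quad\text{with}\quad\mu(w_j)\in1+F_{n_j},
    \qquad1\le j\le2p,\]
  starting with $w_1=y_z$. Suppose $w_j$ is given, with $j<2p$. The
  degree-$j$ component $u$ of $\mu(w_j)$ lies in
  $\LL^j\cap\TT^j_{n_j}$, hence in $\LL^j_{n_{j+1}}$ by
  Lemma~\ref{lem:linear}. By the claim, $u$ is also the degree-$j$
  component of $\mu(c_j)$ for some product $c_j$ of elements
  \[[a_1,\dots,a_j]^{\pm1},\qquad a_l\in Y_{i_l},\quad
    i_1+\dots+i_j\ge n_{j+1}.\]
  Then $c_j\in Y_{n_{j+1}}$, and $w_{j+1}=c_j^{-1}w_j$ has the required
  properties.

  We obtain $z=\pi(c_1)\cdots\pi(c_{2p-1})\pi(w_{2p})$. Here
  $\pi(c_j)\in K_n$ for $j<p$, the $\pi(c_j)$ with $j\ge p$ lie in the
  product of commutator subgroups in the statement, and
  $\pi(w_{2p})\in\gamma_{2p}(K)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
  By Lemma~\ref{lem:reduction} we may assume that $G$ is finite. By
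  Lemma~\ref{lem:cubes}, Proposition~\ref{prop:nseries} applies to every
  $[z,y_1,\dots,y_k]$ with $z\in\delta_n(G)$, for the N-series
  $K_i=\gamma_{k+i}(G)$. The three factors in the proposition lie in
  $\gamma_{n+k}(G)$, $\gamma_{2p(k+1)}(G)$ and $\gamma_{pk+m}(G)$
  respectively. All three indices are at least $d$. So $\delta_n(G)$
  maps into $\zeta_k(G/\gamma_d(G))$.
\end{proof}

\begin{cor}\label{cor:delta5}
  Every group $G$ satisfies $\delta_5(G)\le\gamma_4(G)$.
\end{cor}
\begin{proof}
  For every prime $p$ we have $\lceil5/p\rceil+p-1\ge4$ and $2p\ge4$.
  Apply Theorem~\ref{thm:upper} and Lemma~\ref{lem:reduction} with
  $n=5$ and $k=0$.
\end{proof}

\section{From N-series to the lower central series}\label{sec:embedding}
The next proposition allows us to prescribe weights freely when
constructing examples. It uses the polynomial sequences of
Lazard~\cite{Lazard} and Leibman~\cite{Leibman}; we give a direct proof.

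\begin{prop}\label{prop:embedding}
  Let $P_\bullet$ be an N-series of a finite $p$-group $P$, with
  $P_{c+1}=1$ for some $c\ge1$. Then $P$ embeds in a finite $p$-group
  $G$ such that $\gamma_{c+1}(G)=1$ and $P_i\le\gamma_i(G)$ for all $i$.
  In particular, $P\cap(1+\varpi_n(P_\bullet))\le\delta_n(G)$ for all
  $n$.
\end{prop}
\begin{proof}
  Let $s$ act on the group of functions $f\colon\Z\to P$ by
  $f^s(x)=f(x+1)$. Let $H^0_j$ consist of the functions with values in
  $P_j$, and set
  \[H^{a+1}_j=\{f\in H^a_j:[f,s]\in H^a_{j+1}\},\qquad
    H_j=\bigcap_{a\ge0}H^a_j.\]
  Suppose that $H^a_\bullet$ is an $s$-invariant N-series of $H^a_1$.
  Then $H^{a+1}_j$ is the preimage of the fixed points of $s$ in
  $H^a_j/H^a_{j+1}$. The fixed points form a subring of the associated
  graded Lie ring, so $H^{a+1}_\bullet$ is again an $s$-invariant
  N-series. By induction this holds for all $a$, hence for $H_\bullet$.
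  Moreover $[H_j,s]\le H_{j+1}$.

  Set $G_0=H_1\rtimes\langle s\rangle$. Each $H_j/H_{j+1}$ is central in
  $G_0/H_{j+1}$. The group $G_0/H_2$ is central-by-cyclic, hence
  abelian. Therefore $\gamma_j(G_0)\le H_j$ for $j\ge2$, and
  $\gamma_{c+1}(G_0)=1$.

  For $g\in P_i$ and $0\le l<i$, set $f_l(x)=g^{\binom xl}$. Then
  $[f_0,s]=1$ and $[f_l,s]=f_{l-1}$ for $l\ge1$. By induction on $a$ we
  get $f_l\in H^a_{i-l}$, so $f_l\in H_1$. Thus the constant function
  $f_0=[f_{i-1},s,\dots,s]$ lies in $\gamma_i(G_0)$. Identifying $P$
  with the constant functions, we have $P_i\le\gamma_i(G_0)$.

  These inclusions already hold in a finitely generated subgroup of
  $G_0$. That subgroup has a finite quotient in which $P$ embeds, and we
  take for $G$ the Sylow $p$-subgroup of this nilpotent quotient.
\end{proof}

\section{The examples}\label{sec:examples}
We now show that the middle term in Theorem~\ref{thm:upper} cannot be
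increased.

\begin{theorem}\label{thm:examples}
  For every prime $p$ and all $\lambda\ge1$ and $k\ge0$, there is a
  finite $p$-group $G$ with
  \[\gamma_{\lambda+p(k+1)}(G)=1\qquad\text{and}\qquad
    [\delta_{p\lambda}(G),{}_kG]\ne1.\]
\end{theorem}

For the rest of this section we fix $p,\lambda,k$, and set
\[n=p\lambda,\qquad c=\lambda+p(k+1)-1,\qquad r=2p-1.\]

\subsection{A Lie ring of class $p$}
\begin{lemma}\label{lem:seed}
  There is a graded Lie ring $\g=\g^1\oplus\dots\oplus\g^p$, additively
  torsion-free and generated by elements $v_1,\dots,v_r\in\g^1$,
  together with an element $\Lambda\in\g^p$ and an additive map
  $\chi\colon\g^p\to\Z$, such that
  \begin{enumerate}
  \item[(i)] every bracket of generators in which some $v_i$ occurs
    twice is zero;
  \item[(ii)] in the enveloping ring of $\g$ one has
    $\Lambda=\sum_iv_i^p+p\Theta$, where $\Theta$ is an integral
    combination of products of $p$ generators;
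  \item[(iii)] $\chi(\Lambda)$ is prime to $p$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  We work in the polynomial ring $\Z_{(p)}[x_1,\dots,x_r]$, with
  $\partial_i=\partial/\partial x_i$ and $D=\sum_i\partial_i$. Let $e_j$
  be the $j$th elementary symmetric polynomial in the $p-1$ variables
  $x_p,\dots,x_{2p-2}$, and set
  \[E_j=\frac{(p-1-j)!}{(p-1)!}\,e_j\qquad(0\le j\le p-1).\]
  Then $E_0=1$ and $DE_j=E_{j-1}$ for $j\ge1$. Set
  $\ell=x_1\cdots x_{p-1}$ and
  \[\Phi_i=\sum_{j=0}^{p-2}(-1)^jE_{j+1}\,D^j\partial_i\ell\quad(i<r),
    \qquad\Phi_r=\ell-\sum_{i<r}\Phi_i.\]
  Note that $\Phi_i=0$ for $p\le i<r$. Each $\Phi_i$ is a combination of
  square-free monomials of degree $p-1$ that do not involve $x_i$.
  Furthermore
  \begin{equation}\label{eq:Phi}
    \sum_i\Phi_i=\ell,\qquad D\Phi_i=\partial_i\ell\quad\text{for all }i.
  \end{equation}
  For $i<r$, the second equality holds because the sum telescopes and
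  $D^{p-1}\partial_i\ell=0$. For $i=r$, both sides are then zero.

  Let $V$ be free abelian on $v_1,\dots,v_r$, and set $w=\sum_iv_i$. For
  $a=\sum a_iv_i$, write $\partial_a=\sum a_i\partial_i$ and
  $\Phi_a=\sum a_i\Phi_i$. Define $f\colon\TT^p(V)\to\Z_{(p)}$ by
  \[f(a_1\otimes\dots\otimes a_p)=\partial_{a_2}\cdots\partial_{a_p}\Phi_{a_1}.\]
  It vanishes on every monomial in the $v_i$ with a repeated letter. If
  $a_j=w$ for some $j$, then~\eqref{eq:Phi} gives
  $f(a_1\otimes\dots\otimes a_p)=(\prod_{l\ne j}\partial_{a_l})\ell$, and
  this value does not change when the factors are permuted. A bracket
  $[a_1,\dots,a_p]$ is a combination of such permutations whose
  coefficients have sum zero. So $f$ vanishes on every bracket having
  $w$ as an entry.

  By Jacobson's formula~\cite[\S V.7]{Jacobson}, the tensor
  $w^p-\sum_iv_i^p$ is a Lie element modulo $p$. We may thus write
  \[w^p=\sum_iv_i^p-\Lambda+p\Theta,\qquad
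    \Lambda\in\LL^p(V),\quad\Theta\in\TT^p(V).\]
  Since $f(w^p)=D^{p-1}\ell=(p-1)!$ and $f(v_i^p)=0$, the number
  $f(\Lambda)$ is a unit of $\Z_{(p)}$.

  Divide the free Lie ring on $V$ by the ideal generated by $w$, the
  brackets with a repeated letter, and all elements of degree greater
  than $p$. Let $\g$ be the result, modulo its torsion. Then $f$ induces
  a map $\g^p\to\Z_{(p)}$. Multiplying it by a suitable integer prime to
  $p$ gives $\chi$.
\end{proof}

\subsection{A torsion-free group}
Set $m=p^r$, and identify $\{1,\dots,m\}$ with $\{1,\dots,p\}^r$. For
$1\le i\le r$ and $1\le a\le p$, let $S(i,a)$ be the set of tuples whose
$i$th coordinate is $a$. For fixed $i$, the $p$ sets $S(i,a)$ partition
$\{1,\dots,m\}$. For $i\ne i'$, the sets $S(i,a)$ and $S(i',a')$ always
meet. Define
\[\K=\Z[\varepsilon_1,\dots,\varepsilon_m]/(\varepsilon_1^2,\dots,\varepsilon_m^2),
  \qquad R=\K[t]/(t^{pk+1}),\qquad L=\g\otimes R,\]
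and write $\varepsilon^S=\prod_{j\in S}\varepsilon_j$. The Lie ring $L$
is additively free of finite rank, and is nilpotent of class at most
$p$. We identify $\g$ with $\g\otimes1$. Let $B\subseteq L$ be the
additive span of all $v_i\otimes\varepsilon^{S(i,a)}$.

Consider the expressions $t^e[a_1,\dots,a_j]$ with $e\ge0$, $j\ge1$ and
$a_l\in\g^1\otimes\K$. If $s$ of the entries lie in $B$, we give the
expression the weight $e+j+s(\lambda-1)$. Let $L_i$ be the subspace of
$L_\Q=L\otimes\Q$ spanned by the expressions of weight at least $i$.
Then
\begin{equation}\label{eq:weights}
  L_1=L_\Q,\quad[L_i,L_j]\subseteq L_{i+j},\quad tL_i\subseteq L_{i+1},
  \quad B\subseteq L_\lambda,\quad L_{c+1}=0.
\end{equation}
Only the last assertion needs an argument. A bracket with two entries
$v_i\otimes\varepsilon^{S(i,a)}$ and
$v_{i'}\otimes\varepsilon^{S(i',a')}$ vanishes. For $i=i'$ this is
Lemma~\ref{lem:seed}(i), and for $i\ne i'$ the two monomials in $\K$
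have product zero. A non-zero expression therefore has $s\le1$,
$j\le p$ and $e\le pk$, so its weight is at most $c$.

Let $\exp L_\Q$ be the group defined on $L_\Q$ by the
Baker--Campbell--Hausdorff formula. Set
\[K=\langle\exp x:x\in L\rangle,\qquad K_i=K\cap\exp L_i.\]
Then $K_\bullet$ is an N-series with $K_{c+1}=1$, and $\exp L_\Q$ is the
Mal'cev completion of $K$. Let $b$ be a common denominator for the
coefficients of the Baker--Campbell--Hausdorff formula in degrees at
most $p$. The lattice $\bigoplus_jb^{1-j}\g^j\otimes R$ is closed under
the group law. It defines a finitely generated nilpotent group
containing $K$, so $K$ is finitely generated.

Let $\alpha$ be the automorphism of $L$ that multiplies
$\g^j\otimes R$ by $(1+t)^j$. The subspaces $L_i$ are graded, so
$\alpha$ acts trivially on each $L_i/L_{i+1}$ by~\eqref{eq:weights}. It
induces an automorphism of $K$ that acts trivially on each
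$K_i/K_{i+1}$.

\subsection{Logarithms in the group ring}
The ring $\OO=\Z[K]/\varpi_n(K_\bullet)$ is finitely generated as an
abelian group, because $K$ is finitely generated. Set
$\Al=\OO\otimes\Q$, and let $\overline\OO$ be the image of $\OO$ in
$\Al$. The augmentation ideal $I$ of $\Al$ satisfies $I^n=0$. The
homomorphism $K\to1+I$ therefore extends to the Mal'cev completion, and
corresponds to a homomorphism of Lie $\Q$-algebras
\[L_\Q\to I,\qquad x\mapsto\widehat x,\]
such that $\exp x\in K$ has image $e^{\widehat x}$. For $x\in B$ we have
$\exp x\in K_\lambda$, so $\widehat x$ lies in the image of
$\varpi_\lambda(K_\bullet)\otimes\Q$. As $n=p\lambda$, this gives
\begin{equation}\label{eq:Bp}
  \widehat x_1\cdots\widehat x_p=0\qquad\text{for all }x_1,\dots,x_p\in B.
\end{equation}

Put $g_i=e^{\widehat v_i}\in\overline\OO$. In the series
$\widehat v_i=\sum_{l\ge1}(-1)^{l-1}(g_i-1)^l/l$, the terms with $l\ge p$
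lie in $\widehat v_i^{\,p}\Al$. Hence
$(p-1)!\,\widehat v_i\in\overline\OO+\widehat v_i^{\,p}\Al$. Apply this
to all factors but the first in each monomial of $\Theta$. With
$\kappa=((p-1)!)^{p-1}$, Lemma~\ref{lem:seed}(ii) then gives an identity
\begin{equation}\label{eq:Lambda}
  \kappa\widehat\Lambda=p\sum_i\widehat v_i\,o_i
    +\sum_\nu a_\nu\,\widehat v_{i(\nu)}^{\,p}\,a'_\nu,
  \qquad o_i\in\overline\OO,\quad a_\nu,a'_\nu\in\Al,
\end{equation}
in which both sums are finite.

The subring of $\Al$ generated by the $\widehat x$ with $x\in L$ is
additively finitely generated. We may therefore choose an integer
$C\ge1$ such that
\begin{enumerate}
\item[(a)] $C$ annihilates the torsion subgroup of $\OO$;
\item[(b)] $\overline\OO$ contains all $Ca_\nu$, all $Ca'_\nu$, and all
  $C\widehat x_1\cdots\widehat x_j$ with $j\ge0$ and $x_l\in L$.
\end{enumerate}
Next we choose a positive multiple $C'$ of $b$ such that, for all
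$x\in C'L$,
\begin{enumerate}
\item[(c)] the image of $\exp x-1$ in $\OO$ lies in $C\OO$;
\item[(d)] each of $\widehat x$ and $e^{\widehat x}-1$ is the product of
  the other with an element of $\overline\OO$.
\end{enumerate}
Condition (c) holds as soon as $n!\,C$ divides $C'$, by the binomial
expansion of $g^{C'}-1$ in powers of $g-1$. Condition (d) follows
from~(b) once $C'/C$ clears the denominators of the first $n$
coefficients of the series $(e^u-1)/u$ and $u/(e^u-1)$.

\subsection{A finite quotient}
The constants $C$ and $C'$ being fixed, we now choose the relations. Set
\[\rho_1=pC^4,\qquad\rho_{j+1}=\rho_j^2,\qquad q=C'\rho_{m+1},\qquad
  q_j=q/\rho_j\quad(1\le j\le m+1).\]
Let $\rr$ be the ideal of $\K$ generated by
\[q\qquad\text{and}\qquad q_{j+1}\varepsilon_j-q_j\quad(1\le j\le m).\]
Note that $\rr\subseteq C'\K$. Define an additive map
$\tau\colon\K\to\Z$ by $\tau(\varepsilon^S)=\prod_{j\in S}\rho_j$. Then
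\begin{equation}\label{eq:tau}
  \tau(1)=1,\qquad\tau(\rr)\subseteq q\Z.
\end{equation}
Indeed, consider $(q_{j+1}\varepsilon_j-q_j)\varepsilon^S$. If
$j\notin S$, its image is $0$, because $q_{j+1}\rho_j=q_j$. If $j\in S$,
its image is a multiple of $q_j\rho_j=q$.

Let $\nn=\rr L$. This is an $\alpha$-invariant ideal of $L$ contained in
$C'L$. Write $\nn_{(p)}=\Z_{(p)}\nn\subseteq L_\Q$, and set
\[N=K\cap\exp\nn_{(p)},\qquad z=\exp\Big(\frac{\kappa q}{p}\,\Lambda\Big)\in K.\]

\begin{lemma}\label{lem:normal}
  $N$ is an $\alpha$-invariant normal subgroup of $K$, and $K/N$ is a
  finite $p$-group.
\end{lemma}
\begin{proof}
  We have $[\nn,\nn]\subseteq C'\nn\subseteq b\nn$, so $\exp\nn_{(p)}$
  is a group. It is clearly $\alpha$-invariant. For $x\in L$ we have
  $(\operatorname{ad}x)^p=0$. Hence the series
  $e^{\pm\operatorname{ad}x}$ involve only denominators prime to $p$,
  and preserve $\nn_{(p)}$. So $N$ is normal. Since $qL\subseteq\nn$,
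  each generator $\exp x$ has $p$-power order modulo $N$. As $K/N$ is
  nilpotent and finitely generated, it is a finite $p$-group.
\end{proof}

\begin{lemma}\label{lem:deep}
  We have $z-1\in\varpi_n(K_\bullet)+(N-1)\Z[K]$.
\end{lemma}
\begin{proof}
  Let $J$ be the ideal of $\OO$ generated by the elements $\exp x-1$
  with $x\in\nn$, and let $\overline J$ be its image in $\overline\OO$.
  It suffices to show that the image of $z-1$ lies in $J$. By~(c) we
  have $J\subseteq C\OO$. By~(d) we have $\widehat x\in\overline J$ for
  all $x\in\nn$.

  Fix $i$. For $0\le j\le m$ and $1\le a\le p$, set
  \[x_{j,a}=v_i\otimes\varepsilon^{S(i,a)\cap\{1,\dots,j\}},\qquad
    u_j=\widehat x_{j,1}\cdots\widehat x_{j,p}.\]
  Then $u_0=\widehat v_i^{\,p}$, and $u_m=0$ by~\eqref{eq:Bp}. Each
  $j\ge1$ lies in exactly one $S(i,a)$. The products $u_{j-1}$ and $u_j$
  differ only in the corresponding factor, and there
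  \[q_{j+1}x_{j,a}-q_jx_{j-1,a}=(q_{j+1}\varepsilon_j-q_j)\,x_{j-1,a}\in\nn.\]
  Applying~(b) to the factors on its left and on its right, we get
  $C^2(q_{j+1}u_j-q_ju_{j-1})\in\overline J$. Summing over $j$ gives
  \[C^2q_1\,\widehat v_i^{\,p}\in\overline J.\]

  Now multiply~\eqref{eq:Lambda} by $q/p=C^4q_1$. Since $qv_i\in\nn$, we
  obtain
  \[\frac{\kappa q}{p}\,\widehat\Lambda=\sum_i(q\widehat v_i)\,o_i
    +\sum_\nu(Ca_\nu)\big(C^2q_1\widehat v_{i(\nu)}^{\,p}\big)(Ca'_\nu)
    \in\overline J.\]
  The integer $q/p$ is a multiple of $C'$, so (c) and~(d) apply to $z$.
  By~(d), the image of $z-1$ in $\Al$ lies in $\overline J$. Hence
  $z-1-y$ is a torsion element of $\OO$ for some $y\in J$. By~(c) it is
  of the form $Cu$ with $u\in\OO$. Then $u$ is itself torsion, so $Cu=0$
  by~(a).
\end{proof}

\begin{lemma}\label{lem:survives}
  The commutator $[z,\alpha,\dots,\alpha]$, with $k$ copies of $\alpha$,
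  does not lie in $N$.
\end{lemma}
\begin{proof}
  The ideal $\g^p\otimes R$ is central, and $\alpha$ acts on it by
  $(1+t)^p$. The commutator is therefore $\exp x$, with
  \[x=\frac{\kappa q}{p}\,\Lambda\otimes\big((1+t)^p-1\big)^k.\]
  Define a linear map $\varphi\colon L_\Q\to\Q$ as follows. It vanishes
  on $\g^j\otimes\K t^e$ unless $j=p$ and $e=pk$, and
  $\varphi(y\otimes at^{pk})=\chi(y)\tau(a)$ for $y\in\g^p$ and
  $a\in\K$. By~\eqref{eq:tau} we have
  $\varphi(\nn_{(p)})\subseteq q\Z_{(p)}$. On the other hand,
  $((1+t)^p-1)^k$ is monic of degree $pk$, so
  $\varphi(x)=\kappa\chi(\Lambda)q/p$. This is not in $q\Z_{(p)}$,
  because $\kappa\chi(\Lambda)$ is prime to $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:examples}]
  The automorphism $\overline\alpha$ induced by $\alpha$ on the finite
  $p$-group $K/N$ acts trivially on the factors of a normal series, so
  its order is a power of $p$. Thus
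  $P=(K/N)\rtimes\langle\overline\alpha\rangle$ is a finite $p$-group.
  Set $P_1=P$ and $P_i=K_iN/N$ for $i\ge2$. Since $\alpha$ acts
  trivially on each $K_i/K_{i+1}$, this is an N-series, and
  $P_{c+1}=1$.

  Let $G\ge P$ be given by Proposition~\ref{prop:embedding}, so that
  $\gamma_{c+1}(G)=1$. By Lemma~\ref{lem:deep} we have
  $zN\in\delta_n(G)$. By Lemma~\ref{lem:survives}, its $k$-fold
  commutator with $\overline\alpha$ is non-trivial.
\end{proof}

\section{The action of a group on its dimension quotients}
\subsection{Exact bounds}
We now combine Theorems~\ref{thm:upper} and~\ref{thm:examples}.

\begin{theorem}\label{thm:depth}
  Let $k\ge0$ and $1\le n\le p^2(k+1)+p$. The largest integer $d$ such
  that $[\delta_n(G),{}_kG]\le\gamma_d(G)$ for all $p$-groups $G$, or
  equivalently for all finite $p$-groups, is
  \[d=\min\big\{n+k,\ \lceil n/p\rceil+p(k+1)-1\big\}.\]
\end{theorem}
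\begin{proof}
  The hypothesis on $n$ says that $\lceil n/p\rceil+p(k+1)-1\le2p(k+1)$,
  so the inclusion is Theorem~\ref{thm:upper}. Any finite $p$-group of
  class exactly $n+k$ shows that $d$ cannot exceed $n+k$.
  Theorem~\ref{thm:examples}, with $\lambda=\lceil n/p\rceil$, shows
  that it cannot exceed the second term.
\end{proof}

\begin{theorem}\label{thm:height}
  Let $n\ge1$. The least $h\ge0$ such that
  \[\delta_n(G)/\gamma_n(G)\le\zeta_h\big(G/\gamma_n(G)\big)\]
  for all $p$-groups $G$, or equivalently for all finite $p$-groups, is
  $h=\lfloor(p-1)n/p^2\rfloor$. The least $h$ for which this holds in
  all groups is $h=\lfloor n/4\rfloor$.
\end{theorem}
\begin{proof}
  Set $h=\lfloor(p-1)n/p^2\rfloor$ and $\lambda=\lceil n/p\rceil$. From
  $p(h+1)>n-n/p$ we get $\lambda+p(h+1)-1\ge n$ and $2p(h+1)\ge n$. So
  Theorem~\ref{thm:upper} gives $[\delta_n(G),{}_hG]\le\gamma_n(G)$ for
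  every $p$-group.

  Suppose $h\ge1$. The integer $ph$ is at most $n-n/p$, so
  $\lambda+ph\le n$. Theorem~\ref{thm:examples} with $k=h-1$ gives a
  finite $p$-group with $\gamma_n(G)=1$ and
  $[\delta_n(G),{}_{h-1}G]\ne1$. Hence $h$ is least.

  The last assertion follows from Lemma~\ref{lem:reduction}, since
  $(p-1)/p^2\le1/4$, with equality for $p=2$.
\end{proof}

\begin{cor}
  The quotient $\delta_n(G)/\gamma_n(G)$ is central in $G/\gamma_n(G)$
  for all groups $G$ if and only if $n\le7$. For an odd prime $p$, it is
  central for all $p$-groups if and only if $n\le2p+2$.\qed
\end{cor}

\begin{theorem}\label{thm:equality}
  Let $n\ge1$ and $k\ge0$. The equality
  \[[\delta_n(G),{}_kG]=\gamma_{n+k}(G)\]
  holds for all $p$-groups if and only if $n\le p(k+1)+1$. It holds for
  all groups if and only if $n\le2k+3$.
\end{theorem}
\begin{proof}
  The right-hand side is always contained in the left. The function
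  $n-\lceil n/p\rceil$ is non-decreasing. It takes the value
  $(p-1)(k+1)$ at $n=p(k+1)+1$, and a larger value at $n=p(k+1)+2$.
  Hence
  \[n+k\le\lceil n/p\rceil+p(k+1)-1\quad\Longleftrightarrow\quad n\le p(k+1)+1.\]
  If these conditions hold, then also $n+k\le(p+1)(k+1)\le2p(k+1)$, and
  Theorem~\ref{thm:upper} gives the equality. If they fail, then
  Theorem~\ref{thm:examples} with $\lambda=\lceil n/p\rceil$ gives a
  finite $p$-group with $\gamma_{n+k}(G)=1$ and
  $[\delta_n(G),{}_kG]\ne1$. The assertion for all groups follows from
  Lemma~\ref{lem:reduction}.
\end{proof}

\subsection{Arbitrary actions}
We end with a converse to the theorem of Gupta and Kuz'min. We use the
following result of Bartholdi and Mikhailov~\cite[Theorem~A]{BM}: every
abelian group of bounded exponent embeds in $\delta_d(K)/\gamma_d(K)$
for some group $K$ and some integer $d$.

\begin{theorem}\label{thm:universal}
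  Let $A$ be a normal subgroup of a finite $p$-group $H$. Then $A$ is
  abelian if and only if there are an integer $n$ and a finite $p$-group
  $G\ge H$ with
  \[\gamma_n(G)=1\qquad\text{and}\qquad H\cap\delta_n(G)=A.\]
\end{theorem}
\begin{proof}
  The condition is sufficient because dimension quotients are
  abelian~\cite{GK}.

  Suppose that $A$ is abelian, and embed it in
  $\delta_d(K)/\gamma_d(K)$. We pass successively to $K/\gamma_d(K)$, to
  a finitely generated subgroup, to a finite quotient in which $A$
  embeds, and to its Sylow $p$-subgroup. We may thus assume that $K$ is
  a finite $p$-group with $\gamma_d(K)=1$ and $A\le\delta_d(K)$.

  Let $W$ be the regular wreath product $K\wr(H/A)$, with base group
  $X$. By the Kaloujnine--Krasner theorem, $H$ embeds in
  $A\wr(H/A)\le W$ in such a way that $A$ maps into the base group. Then
  $A\le\delta_d(X)$ and $\gamma_d(X)=1$.

  Choose $\lambda\ge2$ with $\gamma_\lambda(W)=1$ and
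  $\delta_\lambda(H/A)=1$. The second condition can be met because the
  augmentation ideal of $\mathbb F_p[H/A]$ is nilpotent. Set
  $n=\lambda d$. With the convention $\gamma_0(X)=W$, define
  \[W_i=\prod_{\substack{a\ge0,\ b\ge1\\ \lambda a+b\ge i}}
    \big(\gamma_a(X)\cap\gamma_b(W)\big).\]
  The factors are normal in $W$, and the indices $(a,b)$ add under
  commutation, so this is an N-series of $W$. If $\lambda a+b\ge n$,
  then $a\ge d$ or $b\ge\lambda$; hence $W_n=1$. Also $X\le W_\lambda$,
  so $A-1\subseteq\varpi(X)^d\subseteq\varpi_n(W_\bullet)$.

  By Proposition~\ref{prop:embedding}, there is a finite $p$-group
  $G_0\ge W$ with $\gamma_n(G_0)=1$ and $A\le\delta_n(G_0)$. Embed $H$
  diagonally in $G=G_0\times H/A$. Then $\gamma_n(G)=1$ and
  $A\le\delta_n(G)$. Projecting to $H/A$ shows that
  $H\cap\delta_n(G)\le A$.
\end{proof}

Taking for $H$ a semidirect product, we see that every action of a
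finite $p$-group on a finite abelian $p$-group is realized by
conjugation on a subgroup of a dimension quotient.

\section{Concluding remarks}
The examples explain why groups and Lie rings differ here. Modulo $p$,
the automorphism $\alpha$ acts on $\g^p\otimes R$ by $1+t^p$. Each
commutation with $\alpha$ therefore raises the weight by $p$, which
accounts for the term $pk$ in Theorem~\ref{thm:depth}. In a Lie ring,
$\alpha$ would be replaced by a derivation. This would act on
$\g^p\otimes R$ by $pt$, and so would kill elements of order $p$.

We have determined the position of $[\delta_n(G),{}_kG]$ in the lower
central series only for $n\le p^2(k+1)+p$. This suffices for
Theorems~\ref{thm:height} and~\ref{thm:equality}, which carry no
restriction on $n$. For larger $n$, the induction in
Proposition~\ref{prop:nseries} meets further degrees divisible by $p$,
and we do not know how the losses in these degrees combine.

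\begin{problem}
  Let $n\ge1$ and $k\ge0$ be arbitrary. Is the largest $d$ such that
  $[\delta_n(G),{}_kG]\le\gamma_d(G)$ for all $p$-groups equal to
  \[\min_{e\ge0}\big(\lceil n/p^e\rceil+p^e(k+1)-1\big)\,?\]
\end{problem}
The two terms in Theorem~\ref{thm:depth} are those with $e=0$ and $e=1$.

\end{document}
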